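\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
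\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Off-diagonal estimates for bilinear commutators]{A short proof of the off-diagonal estimates for bilinear commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oikari's characterization of the $L^p\times L^q\to L^r$ boundedness of the commutator of a complex function with a non-degenerate bilinear singular integral. The lower bounds come from one pointwise inequality, combined in the super-diagonal case with Vitali's covering lemma. They use no factorization, duality or sparse families. The argument also settles the super-diagonal range $r<1$, which Oikari left open.
\end{abstract}

\maketitle

\section{Introduction}

The boundedness of a commutator $[b,T]f=bTf-T(bf)$ measures the oscillation of its symbol $b$. Following Nehari's work \cite{Neh} on Hankel operators, Coifman, Rochberg and Weiss \cite{CRW} identified $\BMO$ as the class of symbols for $L^p\to L^p$ bounds. Janson \cite{Jan} and Uchiyama \cite{Uch} extended the necessity of this condition to more kernels, and Janson showed that H\"older continuity takes its place for $L^p\to L^q$ bounds with $p<q$. For $p>q$, Hyt\"onen \cite{Hyt} proved by approximate weak factorization that the symbols are the $L^s$ functions modulo constants, where $1/s=1/q-1/p$.

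A bilinear operator has two commutators,
\[
[b,T]_1(f,g)=bT(f,g)-T(bf,g),\qquad [b,T]_2(f,g)=bT(f,g)-T(f,bg).
\]
An estimate $L^p\times L^q\to L^r$ is called \emph{sub-diagonal}, \emph{diagonal} or \emph{super-diagonal} when $1/r$ is, respectively, less than, equal to or greater than $1/p+1/q$. Diagonal lower bounds were found by Chaffee \cite{Cha}, by Guo, Lian and Wu \cite{GLW} and by Li \cite{Li}. Our aim is a simpler proof of the following theorem, which covers all three cases.

\begin{thm}[Oikari \cite{Oik}]\label{thm:main}
Suppose that $T$ is a non-degenerate bilinear Calder\'on--Zygmund operator, $b\in L^1_{\loc}(\R^d;\C)$, $1<p,q<\infty$ and $\frac12<r<\infty$. For $i=1,2$,
\[
\Norm{[b,T]_i}{L^p\times L^q\to L^r}\sim
\begin{cases}
\Norm{b}{\BMO} & \text{if }\ \frac1r=\frac1p+\frac1q,\\[2pt]
\Norm{b}{\dot C^{0,\alpha}} & \text{if }\ \frac{\alpha}{d}:=\frac1p+\frac1q-\frac1r>0,\\[2pt]
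\Norm{b}{\dot L^s} & \text{if }\ \frac1s:=\frac1r-\frac1p-\frac1q>0\ \text{ and }\ r\ge1.
\end{cases}
\]
\end{thm}

We keep the generality of \cite{Oik}. In particular, the lower bounds require neither the boundedness of $T$ nor a Dini condition, and they include rough kernels.

The lower bounds in \cite{Oik} rest on a twice iterated approximate weak factorization. In the super-diagonal case it is applied to every piece of a stopping time decomposition of a dual function. The errors are then summed and absorbed, and the case $r=1$ requires a second sparse family. We replace this by two steps.
\begin{enumerate}
\item Given a cube, we test the commutator on two functions and eliminate $b(x)$ from the two resulting equations. This bounds the oscillation of $b$ by the commutator \emph{pointwise} on a large set (Proposition \ref{prop:test}). The first two lower bounds follow at once.
\item We apply Vitali's lemma to each level set of the sharp maximal function $M^\#b$. A point then meets at most one test configuration per level, so all the sums that occur are geometric series (Proposition \ref{prop:sharp}). The third lower bound follows from the Fefferman--Stein inequality, of which we include a short proof.
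\end{enumerate}
Neither step distinguishes between $r>1$, $r=1$ and $r<1$. As a result, we can also answer the question that closes \cite{Oik}.

\begin{thm}\label{thm:ext}
Let $T,b,p,q$ be as in Theorem \ref{thm:main}, let $0<r<1$, and suppose that $\frac1s:=\frac1r-\frac1p-\frac1q>0$. If $\frac1r<1+\frac1q$, then $\Norm{[b,T]_1}{L^p\times L^q\to L^r}\sim\Norm{b}{\dot L^s}$. If $\frac1r\ge1+\frac1q$, this commutator norm is finite only for constant $b$. The same holds for $[b,T]_2$ with $1+\frac1p$ as the threshold.
\end{thm}

Several ingredients have earlier sources. Testing on the sign of $b-\ave{b}_Q$ goes back to Uchiyama \cite{Uch}; see also \cite{GLW}. The work closest to step (1) is that of J.~Li and K.~Li \cite{LL}. In the linear diagonal setting they use the same two test functions, split into cases according to the size of $b$ on a companion cube, and obtain an integrated estimate. Step (1) is a pointwise variant of their argument, and step (2) depends on having this pointwise form.

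The main simplification is step (2). It retains the random signs of \cite{Hyt,Oik}. The sharp maximal function was used for linear super-diagonal lower bounds by H\"anninen, Lorist and Sinko \cite{HLS}, whose proof, like that in \cite{HytJ}, goes through sparse families and duality. Hyt\"onen, Li, Tao and Yang \cite[Section 3]{HLTY} study the multilinear super-diagonal case by the median method and sparse families, under a stronger non-degeneracy condition. The upper bound in Theorem \ref{thm:ext} is their Proposition 3.1.

\section{Definitions and preliminaries}

\subsection{Basic notation}
Cubes are open, with sides parallel to the axes, and $\Lambda Q$ is the concentric dilate of $Q$ with side length $\Lambda\ell(Q)$. We write $\Sigma$ for the span of the indicators of dyadic cubes and $L^\infty_c$ for the bounded functions of compact support. Put $\sigma(p,q)^{-1}=p^{-1}+q^{-1}$ and
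\[
\ave{b}_Q=\fint_Qb,\qquad \osc(b;Q)=\fint_Q\abs{b-\ave{b}_Q},\qquad M^\#b(x)=\sup_{Q\ni x}\osc(b;Q).
\]
Then $\Norm{b}{\BMO}=\sup_Q\osc(b;Q)$, and we set $\Norm{b}{\dot L^s}=\inf_{c\in\C}\Norm{b-c}{L^s}$. For $\alpha>0$ the H\"older seminorm has the classical Campanato--Meyers description \cite{Mey}
\begin{equation}\label{eq:camp}
\Norm{b}{\dot C^{0,\alpha}}\sim\sup_Q\ell(Q)^{-\alpha}\osc(b;Q),
\end{equation}
after a change of $b$ on a null set. Implicit constants may depend on the dimension, the exponents, the kernel and the operator $T$.

\subsection{Bilinear kernels and non-degeneracy}
For $w=(x,y,z)\in(\R^d)^3$ let $D(w)=\diam\{x,y,z\}$. A \emph{variable kernel} is a function $K$ on $\{D>0\}$ such that
\begin{align}
\abs{K(w)}&\le C_KD(w)^{-2d},\label{eq:size}\\
\abs{K(w)-K(w')}&\le\omega\Big(\frac{\abs{w-w'}}{D(w)}\Big)D(w)^{-2d}\label{eq:reg}
\end{align}
whenever $w'$ differs from $w$ in only one of the three variables and $\abs{w-w'}\le D(w)/4$. Here $\omega$ is increasing and subadditive, and $\omega(t)\to0$ as $t\to0$. Up to constants these are the usual conditions, since $D(w)\sim\abs{x-y}+\abs{x-z}$.

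A \emph{rough kernel} is $K(x,y,z)=K_0(x-y,x-z)$, where $K_0(h)=\Omega(h/\abs h)\abs h^{-2d}$ and $\Omega\in L^1(\mathbb S^{2d-1})$.

\begin{defn}[\cite{Oik}]
A rough kernel is \emph{non-degenerate} if $\Omega$ is not zero almost everywhere. A variable kernel is \emph{non-degenerate} if for some $c_0>0$, every $y\in\R^d$ and $\rho>0$ admit points $x,z$ with
\begin{equation}\label{eq:nondeg}
D(x,y,z)>\rho,\qquad\abs{K(x,y,z)}\ge c_0\rho^{-2d},
\end{equation}
and the same is true when $z$ is prescribed instead of $y$.
\end{defn}

These conditions are symmetric in $y$ and $z$, so we only consider $i=1$.

\subsection{Operators and boundedness assumptions}
A bilinear operator $T$ on $\Sigma\times\Sigma$ \emph{has kernel} $K$ if
\[
T(f,g)(x)=\iint K(x,y,z)f(y)g(z)\ud y\ud z\qquad\text{for a.e. }x\notin\supp f\cap\supp g.
\]
We call $T$ \emph{bounded} if it is bounded $L^{p_0}\times L^{q_0}\to L^{\sigma(p_0,q_0)}$ for some $1<p_0,q_0<\infty$. In that case $T$ and its kernel representation extend to $L^\infty_c\times L^\infty_c$ by approximation. A \emph{Calder\'on--Zygmund operator} (CZO) is a bounded operator with a variable kernel for which $\int_0^1\omega(t)\ud t/t<\infty$. It is non-degenerate if its kernel is.

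For the upper bounds only, we use the following special case of the standard weighted estimate for CZOs. See \cite{LOPTT} for H\"older moduli and \cite{LZ,DHL} for Dini moduli.

\begin{thm}\label{thm:weight}
If $T$ is a CZO, $1<p,q<\infty$, and $v^p$ is a Muckenhoupt $A_p$ weight, then
\[
\Norm{vT(f,g)}{L^{\sigma(p,q)}}\le c\Norm{vf}{L^p}\Norm{g}{L^q},
\]
where $c$ depends on $v$ only through an upper bound for $[v^p]_{A_p}$.
\end{thm}

Throughout, we abbreviate
\[
C=[b,T]_1,\qquad N=\Norm{C}{L^p\times L^q\to L^r}.
\]
For bounded $T$, the commutator is defined on the dense class of $f,g\in L^\infty_c$ with $bf\in L^\infty$. If $N<\infty$, its continuous extension satisfies
\begin{equation}\label{eq:off}
C(f,g)(x)=\iint(b(x)-b(y))K(x,y,z)f(y)g(z)\ud y\ud z
\end{equation}
for all $f,g\in L^\infty_c$ and a.e.\ $x\notin\supp f\cap\supp g$. To see this, apply dominated convergence to $f1_{\{\abs b\le n\}}$. In the lower bounds, $C$ may be any bilinear map satisfying \eqref{eq:off} for these $f,g,x$; the operator $T$ plays no further role.

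\section{A pointwise lower bound}

In this section $K$ is a non-degenerate variable or rough kernel. As in \cite{Hyt,Oik}, we first locate a region on which $K$ is almost constant.

\begin{lem}\label{lem:kernel}
There is $\Lambda\ge1$ with the following property. Every cube $Q$ has translates $Q^0,Q^2\subset\Lambda Q$ such that the closures of the three cubes have no common point and, for some $\kappa\in\C$ with $\abs\kappa\gtrsim\abs Q^{-2}$,
\begin{equation}\label{eq:flat}
\fint_{Q^0}\fint_{Q^2}\abs{K(x,y,z)-\kappa}\ud z\ud x\le\frac{\abs\kappa}{16}\qquad\text{for all }y\in Q.
\end{equation}
\end{lem}

\begin{proof}
Let $y_0$ be the centre of $Q$ and let $\rho=A\diam Q$, with $A\ge4$. We choose centres $x_0,z_0$ for $Q^0,Q^2$ and put $\kappa=K(x_0,y_0,z_0)$.

For a variable kernel, take $x_0,z_0$ from \eqref{eq:nondeg}. Then $D(x_0,y_0,z_0)\lesssim\rho$ by \eqref{eq:size}, and $D\ge\rho/2$ on the closure of $Q^0\times Q\times Q^2$. Changing one variable at a time in \eqref{eq:reg}, we get $\abs{K-\kappa}\le3\omega(1/A)(\rho/2)^{-2d}$ on this set.

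For a rough kernel, fix a Lebesgue point $\theta$ of $K_0$ with $\abs\theta=1$ and $K_0(\theta)\ne0$, and let $(x_0-y_0,x_0-z_0)=\rho\theta$. On the closure of $Q^0\times Q\times Q^2$, the point $h=(x-y,x-z)/\rho$ lies in the ball $B(\theta,2/A)$, which avoids the origin. The substitution $(x,z)\mapsto h$ bounds the left side of \eqref{eq:flat} by a dimensional constant times
\[
\rho^{-2d}\fint_{B(\theta,2/A)}\abs{K_0(h)-K_0(\theta)}\ud h.
\]

In both cases $\abs\kappa\gtrsim\rho^{-2d}$, while the left side of \eqref{eq:flat} is $o(1)\rho^{-2d}$ as $A\to\infty$, uniformly in $Q$ and $y$. Fix a large $A$, and let $\Lambda$ be a large multiple of $A$.
\end{proof}

\begin{prop}\label{prop:test}
Let $b\in L^1_{\loc}$. For every cube $Q$ there are functions $\abs{f_Q},\abs{g_Q}\le1_{\Lambda Q}$ and a set $E_Q\subset\Lambda Q$ with $\abs{E_Q}\ge\abs Q/4$ such that
\[
\abs{C(f_Q,g_Q)}\gtrsim\osc(b;Q)\qquad\text{on }E_Q.
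\]
\end{prop}

\begin{proof}
We may suppose that $\osc(b;Q)>0$. Since only \eqref{eq:off} will be used, we may normalize $\ave b_Q=0$ and $\ave{\abs b}_Q=1$. Choose $\phi$ with $\abs\phi=1_Q$ and $b\phi=\abs b$ on $Q$. With the notation of Lemma \ref{lem:kernel}, put $g_Q=1_{Q^2}$ and
\[
k(x,y)=\frac1\kappa\fint_{Q^2}K(x,y,z)\ud z,\qquad Sh(x)=\fint_Qk(x,y)h(y)\ud y.
\]
For bounded $f$ vanishing outside $Q$, formula \eqref{eq:off} reads
\begin{equation}\label{eq:CS}
C(f,g_Q)=\kappa\abs Q^2\,[b,S]f\qquad\text{a.e. on }Q^0.
\end{equation}

By \eqref{eq:flat}, the function $x\mapsto\fint_Q\abs{k(x,y)-1}(1+\abs{b(y)})\ud y$ has average at most $1/8$ over $Q^0$. It is therefore at most $1/4$ on at least half of $Q^0$. At these points $\abs{Sh-\ave h_Q}\le1/4$ whenever $\abs h\le1+\abs b$, so that
\[
\tfrac34\le\abs{S1_Q}\le\tfrac54,\qquad\abs{S(b\phi)}\ge\tfrac34,\qquad\abs{S\phi}\le\tfrac54,\qquad\abs{Sb}\le\tfrac14.
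\]
The unknown value $b(x)$ cancels in the combination
\[
S\phi\cdot[b,S]1_Q-S1_Q\cdot[b,S]\phi=S1_Q\cdot S(b\phi)-S\phi\cdot Sb.
\]
The right side has modulus at least $\frac9{16}-\frac5{16}=\frac14$. Hence $\abs{[b,S]1_Q}+\abs{[b,S]\phi}\ge\frac15$ on at least half of $Q^0$. For one choice of $f_Q\in\{1_Q,\phi\}$ we thus have $\abs{[b,S]f_Q}\ge\frac1{10}$ on at least a quarter of $Q^0$, and \eqref{eq:CS} finishes the proof.
\end{proof}

\section{The cases $r^{-1}\le\sigma(p,q)^{-1}$}

Here $\alpha=d(\frac1p+\frac1q-\frac1r)\ge0$. One cube at a time is enough for the lower bounds.

\begin{thm}\label{thm:lb}
Let $K$ be a non-degenerate variable or rough kernel, $b\in L^1_{\loc}$ and $0<p,q,r<\infty$. Then
\[
\sup_Q\ell(Q)^{-\alpha}\osc(b;Q)\lesssim\Norm{C}{L^p\times L^q\to L^{r,\infty}}\le N.
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:test} gives $\osc(b;Q)\abs Q^{1/r}\lesssim\Norm{C(f_Q,g_Q)}{L^{r,\infty}}$, and we have $\Norm{f_Q}{L^p}\Norm{g_Q}{L^q}\lesssim\abs Q^{1/p+1/q}$.
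\end{proof}

The diagonal upper bound is quoted from the literature in \cite{Oik}. For completeness we derive it by the conjugation method of \cite{CRW}, using subharmonicity to allow $r<1$.

\begin{thm}\label{thm:diag}
If $T$ is a CZO, $1<p,q<\infty$ and $r=\sigma(p,q)$, then $N\lesssim\Norm b{\BMO}$.
\end{thm}

\begin{proof}
By linearity in $b$, truncation and Fatou's lemma, we may take $b$ real and bounded, with $\Norm b{\BMO}\le1$. For $f,g\in L^\infty_c$ let
\[
\Phi(\zeta)=e^{\zeta b}T(e^{-\zeta b}f,g)=e^{\zeta b}\sum_{n\ge0}\frac{(-\zeta)^n}{n!}T(b^nf,g).
\]
As $\Norm{T(b^nf,g)}{L^2}\lesssim\Norm b{L^\infty}^n\Norm f{L^4}\Norm g{L^4}$, the series is entire in $\zeta$ at almost every point of $\R^d$, and $\Phi'(0)=C(f,g)$. By the John--Nirenberg inequality there is $\eta=\eta(d,p)>0$ such that $\abs{e^{\zeta b}}^p\in A_p$ uniformly for $\abs\zeta\le\eta$. For these $\zeta$, Theorem \ref{thm:weight} gives $\Norm{\Phi(\zeta)}{L^r}\lesssim\Norm f{L^p}\Norm g{L^q}$. It remains to integrate over $\R^d$ the sub-mean value inequality
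\[
\abs{\Phi'(0)}^r\le\fint_{\abs\zeta=\eta}\Big|\frac{\Phi(\zeta)-\Phi(0)}{\zeta}\Big|^r\,\abs{\mathrm d\zeta}.\qedhere
\]
\end{proof}

On the sub-diagonal we approximate the symbol by step functions, whose commutators are given exactly by the kernel.

\begin{thm}\label{thm:sub}
Let $T$ be bounded, with a kernel satisfying \eqref{eq:size}. If $1<p,q<\infty$ and $\sigma(p,q)<r<\infty$, then $N\lesssim\Norm b{\dot C^{0,\alpha}}$.
\end{thm}

\begin{proof}
Let $\Norm b{\dot C^{0,\alpha}}\le1$ and $f,g\in L^\infty_c$. Write $\alpha=\alpha_1+\alpha_2$ with $0<\alpha_1<d/p$ and $0<\alpha_2<d/q$. Then
\[
\abs{b(x)-b(y)}\abs{K(x,y,z)}\lesssim\abs{x-y}^{\alpha_1-d}\abs{x-z}^{\alpha_2-d}.
\]
So the integral $J(x)$ on the right of \eqref{eq:off} converges absolutely for every $x$. The H\"older and Hardy--Littlewood--Sobolev inequalities give $\Norm J{L^r}\lesssim\Norm f{L^p}\Norm g{L^q}$. We show that $C(f,g)=J$ almost everywhere.

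Let $b_n=\ave b_Q$ on each dyadic cube $Q$ of side length $2^{-n}$, so that $\Norm{b-b_n}{L^\infty}\lesssim2^{-n\alpha}$. The function $(\ave b_Q-b_n)f$ vanishes on $Q$. Hence, for a.e.\ $x\in Q$,
\begin{align*}
[b_n,T]_1(f,g)(x)&=T\big((\ave b_Q-b_n)f,g\big)(x)\\
&=\iint_{y\notin Q}(b_n(x)-b_n(y))K(x,y,z)f(y)g(z)\ud y\ud z.
\end{align*}
By the Borel--Cantelli lemma, for a.e.\ $x$ the cube $Q\ni x$ satisfies $\dist(x,\partial Q)\ge4^{-n}$ for all large $n$. Since $\int\abs{K(x,y,z)}\ud z\lesssim\abs{x-y}^{-d}$, replacing $b_n$ by $b$ in the last integral then costs $O(n2^{-n\alpha})$. Thus $[b_n,T]_1(f,g)\to J$ almost everywhere. As $T$ is bounded, the same sequence tends to $C(f,g)$ in measure.
\end{proof}

\begin{rem}
Boundedness was used only to define $T(bf,g)$ and identify it with $\lim_nT(b_nf,g)$. For any $T$ on $\Sigma\times\Sigma$ whose kernel satisfies \eqref{eq:size}, the proof shows that this limit exists for $f,g\in\Sigma$, and the theorem holds with the limit as the definition of $T(bf,g)$. This covers the hypothesis of uniformly bounded truncations in \cite{Oik}. There $T$ is extended as a bounded operator plus a pointwise multiplication, which gives the same limit.
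\end{rem}

\section{The case $r^{-1}>\sigma(p,q)^{-1}$}

In this section $0<p,q,r,s<\infty$ and $\frac1r=\frac1s+\frac1p+\frac1q$. The upper bound is the usual application of H\"older's inequality.

\begin{prop}\label{prop:ub}
If $T$ is bounded $L^p\times L^q\to L^{\sigma(p,q)}$ and $L^{\sigma(s,p)}\times L^q\to L^r$, then $N\lesssim\Norm b{\dot L^s}$. This applies to every CZO when $p,q>1$ and $\frac1r<1+\frac1q$.
\end{prop}

\begin{proof}
For any $c\in\C$, both terms of $C(f,g)=(b-c)T(f,g)-T((b-c)f,g)$ have $L^r$ quasi-norm $\lesssim\Norm{b-c}{L^s}\Norm f{L^p}\Norm g{L^q}$. The last claim follows from Theorem \ref{thm:weight} with $v=1$, because $\sigma(s,p)^{-1}=\frac1r-\frac1q<1$.
\end{proof}

For the lower bound we test on many cubes at once. The following elementary form of the Marcinkiewicz--Zygmund inequality is sufficient.

\begin{lem}\label{lem:signs}
For finitely many $f_j,g_j\in L^\infty_c$,
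\[
\BNorm{\max_j\abs{C(f_j,g_j)}}{L^r}\le4^{1/r}N\BNorm{\sum_j\abs{f_j}}{L^p}\BNorm{\sum_j\abs{g_j}}{L^q}.
\]
\end{lem}

\begin{proof}
Let $F=\sum_j\eps_jf_j$ and $G=\sum_j\eps_j'g_j$, with independent uniform signs. Fix $x$, $j$ and all signs except $\eps_j,\eps'_j$. The average of $\eps_j\eps_j'C(F,G)(x)$ over the four remaining choices is $C(f_j,g_j)(x)$. So $\abs{C(F,G)(x)}\ge\abs{C(f_j,g_j)(x)}$ for at least one of them. Therefore $\max_j\abs{C(f_j,g_j)(x)}^r\le4\,\E\abs{C(F,G)(x)}^r$, and we integrate in $x$.
\end{proof}

\begin{prop}\label{prop:sharp}
If $K$ is a non-degenerate variable or rough kernel and $b\in L^1_{\loc}$, then $\Norm{M^\#b}{L^s}\lesssim N$.
\end{prop}

\begin{proof}
For finitely many $k\in\Z$, take a compact set $H_k\subset\{M^\#b>2^k\}$ and cover it by finitely many cubes $Q$ with $\osc(b;Q)>2^k$. Apply Vitali's lemma to the dilates $\Lambda Q$. It gives a subfamily $\calF_k$ for which the cubes $\Lambda Q$ are disjoint and the cubes $3\Lambda Q$ cover $H_k$. Put
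\[
W=\sum_k\sum_{Q\in\calF_k}2^{ks}\abs Q,\qquad\text{so that}\qquad\sum_k2^{ks}\abs{H_k}\lesssim W<\infty.
\]

Apply Lemma \ref{lem:signs} to the pairs $(2^{ks/p}f_Q,\,2^{ks/q}g_Q)$, $Q\in\calF_k$, with $f_Q,g_Q$ from Proposition \ref{prop:test}. For each $k$, a given point lies in at most one $\Lambda Q$ with $Q\in\calF_k$. A finite sum of distinct terms of a geometric progression is comparable to its largest term. Hence
\[
\int\Big(\sum_{k,Q}2^{ks/p}\abs{f_Q}\Big)^p\lesssim\int\sum_{k,Q}2^{ks}1_{\Lambda Q}\lesssim W,
\]
and likewise $\int\big(\sum_{k,Q}2^{ks/q}\abs{g_Q}\big)^q\lesssim W$. For the same reason, and since $r(\frac sp+\frac sq+1)=s$,
\[
\int\max_{k,Q}\abs{C(2^{ks/p}f_Q,2^{ks/q}g_Q)}^r\gtrsim\int\max_{k,Q}2^{ks}1_{E_Q}\gtrsim\int\sum_{k,Q}2^{ks}1_{E_Q}\ge\frac W4.
\]
The lemma now says that $W^{1/r}\lesssim NW^{1/p+1/q}$, that is, $W\lesssim N^s$. Taking the supremum over the sets $H_k$ gives
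\[
\Norm{M^\#b}{L^s}^s\sim\sum_{k\in\Z}2^{ks}\abs{\{M^\#b>2^k\}}\lesssim N^s.\qedhere
\]
\end{proof}

It remains to apply the Fefferman--Stein inequality \cite{FS}. We need its known form modulo constants, with no decay assumed of $b$. The proof below is a distribution function version of the argument of Bennett, DeVore and Sharpley \cite{BDS}.

\begin{lem}\label{lem:FS}
If $1<s<\infty$ and $b\in L^1_{\loc}$, then $\Norm b{\dot L^s}\lesssim\Norm{M^\#b}{L^s}$.
\end{lem}

\begin{proof}
Assume that the right side is finite. On a cube $Q$ define
\[
u=\min\big\{n,\ \big(\abs{b-\ave b_Q}-2\osc(b;Q)\big)_+\big\}.
\]
For $\lambda>0$, the set $U=\{x\in Q:u(x)>\lambda\}$ has measure at most $\abs Q/2$. The maximal dyadic subcubes $P$ of $Q$ with $\abs{P\cap U}>2^{-d-1}\abs P$ cover almost all of $U$. They satisfy $\abs{P\cap U}\le\abs P/2$, by maximality or because $P=Q$. If $x\in P\cap U$ and $y\in P\setminus U$, then $u(x)-\lambda\le u(x)-u(y)\le\abs{b(x)-b(y)}$. Hence
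\[
\int_{P\cap U}(u-\lambda)\le\frac2{\abs P}\int_P\int_P\abs{b(x)-b(y)}\ud x\ud y\le4\abs P\osc(b;P)\le2^{d+3}\int_{P\cap U}M^\#b.
\]
Sum over $P$, multiply by $\lambda^{s-2}$ and integrate over $\lambda>0$. The result is $\int_Qu^s\le2^{d+3}s\int_Qu^{s-1}M^\#b$. As $u$ is bounded, H\"older's inequality gives $\Norm u{L^s(Q)}\lesssim\Norm{M^\#b}{L^s}$. Letting $n\to\infty$ and using $\osc(b;Q)\le M^\#b$ on $Q$, we obtain
\[
\Norm{b-\ave b_Q}{L^s(Q)}\lesssim\Norm{M^\#b}{L^s}.
\]
Take $Q=Q_m=(-m,m)^d$. Restricting the norm to $Q_1$ shows that the averages $\ave b_{Q_m}$ are bounded. A subsequence converges to some $c$, and Fatou's lemma gives $\Norm{b-c}{L^s}\lesssim\Norm{M^\#b}{L^s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two cases follow from Theorems \ref{thm:lb}, \ref{thm:diag} and \ref{thm:sub}, together with \eqref{eq:camp}. In the third case, $r\ge1$ implies $\frac1r<1+\frac1q$ and $s>1$. Lemma \ref{lem:FS} and Propositions \ref{prop:sharp} and \ref{prop:ub} then give
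\begin{equation}\label{eq:chain}
\Norm b{\dot L^s}\lesssim\Norm{M^\#b}{L^s}\lesssim N\lesssim\Norm b{\dot L^s},
\end{equation}
as required.
\end{proof}

\section{Extension to the remaining exponents}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
If $\frac1r<1+\frac1q$, then $\frac1s<1-\frac1p$, and \eqref{eq:chain} holds unchanged.

Suppose that $\frac1r\ge1+\frac1q$ and $N<\infty$. Fix a cube $P$ and let $Q=2^jP$, $j\ge1$. Since \eqref{eq:flat} holds for every $y\in P$, we can repeat the proof of Proposition \ref{prop:test} with the same $Q^0,Q^2,\kappa$, but with $b$ normalized on $P$ and all averages in $y$ taken over $P$. The factor in \eqref{eq:CS} becomes $\kappa\abs P\abs Q$. We obtain a set $E_j$ with $\abs{E_j}\ge2^{jd}\abs P/4$ on which
\[
\abs{C(f_j,g_j)}\gtrsim2^{-jd(1+1/q)}\osc(b;P)\ge2^{-jd/r}\osc(b;P),\qquad g_j:=2^{-jd/q}1_{Q^2}.
\]
Here $\Norm{g_j}{L^q}=\abs P^{1/q}$, and $f_j$ is one of two functions $1_P,\phi$ of modulus $1_P$ that do not depend on $j$.

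For a fixed $f$, the proof of Lemma \ref{lem:signs} with signs on the $g_j$ alone bounds $\max_j\abs{C(f,g_j)}$ in $L^r$ by $2^{1/r}N\Norm f{L^p}\sum_j\Norm{g_j}{L^q}$. We use this for $f=1_P$ and $f=\phi$. Since $\max_{j\le n}2^{-jd}1_{E_j}\gtrsim\sum_{j\le n}2^{-jd}1_{E_j}$, it follows that
\[
(n\abs P)^{1/r}\osc(b;P)\lesssim\BNorm{\max_{1\le j\le n}\abs{C(f_j,g_j)}}{L^r}\lesssim nN\abs P^{1/p+1/q}.
\]
As $r<1$, letting $n\to\infty$ gives $\osc(b;P)=0$. The cube $P$ was arbitrary, so $b$ is constant.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:main} also gives its $m$-linear version in \cite{Oik}. The variable $z$ becomes an $(m-1)$-tuple, $Q^2$ becomes a product of $m-1$ translates of $Q$, and $g_Q$ becomes the tuple of their indicators. In Theorem \ref{thm:sub} one splits $\alpha$ into $m$ parts. In Lemma \ref{lem:signs} one uses $m$ sequences of signs, and $4$ becomes $2^m$.
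\end{rem}

\end{document}
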